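\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\bdd{\mathrm{bdd}}
\def\Cb{\mathrm{Cb}}
\def\tp{\mathrm{tp}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\bew{\par\noindent{\em Proof: }}

\begin{document}
\title{Stability of forking in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}In a simple theory, forking between types of $SU$-rank at most three is a stable relation.\end{abstract}
\maketitle

\section{Introduction}
An $A$-invariant relation $R(x,y)$ is called {\em stable} if there is no $A$-indiscernible sequence $(a_ib_i:i<\omega)$ such that $R(a_i,b_j)$ holds exactly when $i<j$. Hart, Kim and Pillay conjectured that forking in a simple theory is always witnessed by a stable formula; this would make dependence over any fixed set a stable relation. Kim \cite{kim} proved the conjecture for one-based theories which eliminate hyperimaginaries, and Palac\'\i n and Wagner \cite{pw} showed that dependence is stable in supersimple CM-trivial theories. In general the conjecture fails, by an example of infinite rank due to Freitag and Mutchnik \cite{fm}. In small rank, Peretz \cite{per} proved stability between types of $SU$-rank two in an $\omega$-categorical theory, and began the study of rank three. Brower \cite{bro} removed $\omega$-categoricity, and allowed one of the two types to have any finite rank. Mutchnik \cite{mut} reduced the question in each finite rank to finitely many pregeometries, and recorded rank three as the first open case, even for $\omega$-categorical theories. We shall settle this case, for all simple theories.

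A counterexample turns out to have the ranks of a point, a line and a plane in projective three-space, except that a point on a line need not depend on a plane through that line. In a true projective space, the dilatations which preserve a line act $2$-transitively on its affine points and fix every plane through it, so all these points would behave alike. We imitate this argument without constructing a group. The method resembles that of Wagner's proof \cite{wag} that one-basedness is preserved under analysis. Where a stable argument would use the germ of a function, one takes an independent copy of the parameters and locates a canonical base in the intersection of two closures; this does not require stationarity. Here the method produces a dilatation, coordinates, and finally the image of a plane on which the dilatation was not defined. The geometric model is the classical derivation of dilatations from Desargues' theorem \cite{art}, and related uses of canonical bases occur in the group configuration theorem \cite{btw}, which we do not need.

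For simplicity theory we refer to \cite{book}. The theory is simple, and all tuples may be hyperimaginary. We write $r$ for $SU$-rank, and $A\preceq B$ for $A\subseteq\bdd(B)$. On tuples of finite rank we freely use the Lascar equality $r(ab/A)=r(a/Ab)+r(b/A)$. An {\em independent conjugate} of $a$ over $A$ is a realization of $\tp(a/\bdd(A))$ which is independent of $a$ over $A$.

\section{Flags}
Two standard facts will be used repeatedly.
\begin{fact}\label{meet} If $r(c/A)=r(c/B)=r(c/AB)<\omega$, then this is also the rank of $c$ over $\bdd(A)\cap\bdd(B)$.\end{fact}
\bew Both $\bdd(A)$ and $\bdd(B)$ contain $\Cb(c/AB)$.\qed

\begin{fact}\label{amalg} Let $C$ be boundedly closed.\begin{enumerate}
\item Suppose $c_1,\ldots,c_n$ are independent over $C$, and $d_1,\ldots,d_n$ have the same type over $C$, with $d_i\ind_Cc_i$. Then there is $d\ind_Cc_1\ldots c_n$ with $\tp(d/Cc_i)=\tp(d_i/Cc_i)$ for all $i$.
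\item Suppose we are given $q_1,\ldots,q_n\in S(C)$ and, for some pairs $i<j$, the type over $C$ of a $C$-independent pair of realizations of $q_i$ and $q_j$. Then all these types are realized by one $C$-independent $n$-tuple.\end{enumerate}\end{fact}
\bew Iterate the Independence Theorem to get (1), and iterate (1) to get (2).\qed

From now on, until Theorem \ref{main} is proved, we assume that there is an indiscernible sequence $(a_ib_i:i<\omega)$ with $r(a_i)\le3$ and $r(b_i)\le3$, such that $a_i$ forks with $b_j$ exactly when $i<j$. The next lemma is close to Peretz' analysis of rank three (see the discussion in \cite{mut}); we prove it from scratch.

\begin{lemma}\label{ranks} There are a boundedly closed set $z$ and types $P,Q\in S(z)$, whose realizations enumerate boundedly closed sets, with the following properties.\begin{enumerate}
\item Some $z$-independent pairs $(x,y)\in P\times Q$ are dependent over $\emptyset$, and some are independent over $\emptyset$.
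\item For a dependent pair as in (1) we have $r(x)=r(y)=3$, $r(x/y)=2$ and $r(x/z)=r(y/z)=1$. Moreover $r(z)=4$.
\item $z=\bdd(\Cb(P))=\bdd(\Cb(Q))$.
\item If $x,x'\models P$ are independent over $z$, then $x\ind x'$ and $z\preceq xx'$. The same holds for $Q$.\end{enumerate}\end{lemma}
\bew Extend the sequence to the index set $\mathbb Z$ and put $E=\bdd(a_ib_i:i<0)$. Then $(a_ib_i:i\ge0)$ is a Morley sequence over $E$. Let $x$ enumerate $\bdd(a_0)$ and $y$ enumerate $\bdd(b_1)$. Put
$$z_P=\bdd(\Cb(x/E)),\quad z_Q=\bdd(\Cb(y/E)),\quad z=\bdd(z_Pz_Q),$$
and let $P=\tp(x/z)$ and $Q=\tp(y/z)$. The pair $(x,y)$ is independent over $z$ and dependent over $\emptyset$. From $(a_1,b_0)$ we obtain a pair $(x^\circ,y^\circ)\in P\times Q$ which is independent both over $z$ and over $\emptyset$. This proves (1).

We have $r(x/z)\ge1$, since otherwise $x=x^\circ$ lies in $z$ and $\tp(xy)=\tp(x^\circ y^\circ)$. If $r(x/y)=r(x/z)$, then $x\ind_yz$ and $z_P\preceq y$. Hence $z_P\preceq y^\circ$, and $r(x^\circ/y^\circ)\le r(x/z)=r(x/y)<r(x)$, which is impossible. So
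$$3\ge r(x)>r(x/y)>r(x/z)\ge1.$$
This determines these ranks, and the ranks of $y$ follow by symmetry.

Let $y_1,y_2\models Q$ be independent over $z$. By Fact \ref{amalg} there is $x_1\ind_zy_1y_2$ such that $x_1y_1$ and $x_1y_2$ both realize $\tp(xy/z)$. Suppose $r(x_1/y_1y_2)=2$. Then $r(x_1/e)=2$ by Fact \ref{meet}, where $e=\bdd(y_1)\cap\bdd(y_2)\subseteq z$. But then $e\preceq y^\circ$ and $r(x^\circ/e)=2$, a contradiction. So $r(x_1/y_1y_2)=1$ and $z_P\preceq y_1y_2$. As $y_1y_2\ind_{z_Q}z$, it follows that $z_P\subseteq z_Q$. By symmetry $z_P=z_Q=z$. Finally
$$6=r(x^\circ y^\circ)\le r(z)+2=r(y_1y_2)\le6,$$
so $r(z)=4$ and $y_1\ind y_2$. The same argument applies to $P$.\qed

\begin{definition}\upshape Fix an enumeration of $z$ and a dependent pair $(x,y)$ as in Lemma \ref{ranks}. A {\em flag} is a realization of $\tp(xzy)$. Its three entries are a {\em point}, a {\em line} and a {\em plane}. A point $p$ is {\em on} a line $v$ if $pv\models\tp(xz)$. A line $v$ is {\em in} a plane $\pi$ if $v\pi\models\tp(zy)$, and $p$ is {\em in} $\pi$ if $p\pi\models\tp(xy)$.\end{definition}
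A point on a line in a plane need not be in that plane. For a flag $(p,v,\pi)$ we have $r(pv\pi)=6$ and
$$r(v/p)=r(v/\pi)=r(p/\pi)=r(\pi/p)=2,\qquad r(v/p\pi)=1.$$
Lemma \ref{ranks} is symmetric in points and planes, so each part of the next lemma has a dual.

\begin{lemma}\label{inc}\begin{enumerate}
\item If $p$ is on $v$, then $\bdd(p)\cap\bdd(v)=\bdd(\emptyset)$.
\item If $p$ is on $v$ and in $\pi$, and $v\ind_p\pi$, then $p\preceq v\pi$.
\item If $(p,v,\pi)$ and $(p,v',\pi)$ are flags with $v\ind_{p\pi}v'$, then $p\pi\preceq vv'$. Moreover $v\ind_pv'$ and $v\ind_\pi v'$.\end{enumerate}\end{lemma}
\bew (1) The intersection also lies in $\bdd(p')$ for an independent conjugate $p'$ of $p$ over $v$, and $p\ind p'$.

(2) Otherwise $r(p/v\pi)=1=r(p/v)$, so $\pi\ind_vp$. As $\pi\ind_pv$, Fact \ref{meet} and (1) yield $\pi\ind p$, which is false.

(3) We first show that $e=\bdd(pv')\cap\bdd(p\pi)$ equals $\bdd(p)$. If not, then $r(\pi/e)\le1$. Since $r(\pi/ev')=r(\pi/pv')=1$, we get $v'\preceq\Cb(\pi/v')\preceq e\preceq p\pi$, contradicting $r(v'/p\pi)=1$.

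Now $r(v/p\pi)=r(v/p\pi v')=1$. If $r(v/pv')=1$, then Fact \ref{meet} gives $r(v/p)=r(v/e)=1$, which is false. So $r(v/pv')=2=r(v/p)$. If $r(v/v')=2$, then Fact \ref{meet} and (1) give $r(v)=2$, which is false as well. Hence $r(vv')\ge7=r(p\pi vv')$, and $p\pi\preceq vv'$. It follows that $r(vv'/p)=r(vv'/\pi)=4$, which gives the two independences.\qed

\section{Dilatations}
In this section a plane $\Omega$ will play the role of the plane at infinity.
\begin{definition}\upshape A point $\delta$ is a {\em direction} for two points $p$ and $q$ if there is a line $v$ such that $p,q,\delta$ are on $v$ and independent over $v$, and $\delta\preceq v\Omega$. Two pairs of points $(p,p^*)$ and $(q,q^*)$ are {\em parallel} if some direction for $p,q$ is also a direction for $p^*,q^*$.\end{definition}
In this situation $v$ is bounded over any two of $p,q,\delta$. In particular $\delta\preceq pq\Omega$. Note also that $r(pq/\delta)\le4$.

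\begin{lemma}\label{triang} Let $p,q,q'$ be independent points. If $\delta$ is a direction for $p,q$ and $\delta'$ is a direction for $p,q'$, then $p\preceq q\delta q'\delta'$.\end{lemma}
\bew Let $v\preceq q\delta$ and $v'\preceq q'\delta'$ be the corresponding lines. If $p\not\preceq vv'$, then $p$ has rank one over each of $v$, $v'$ and $vv'$, so $v\preceq\Cb(p/vv')\preceq v'$. Thus $v\subseteq\bdd(pq)\cap\bdd(pq')=\bdd(p)$, although $r(v)=4$.\qed

We next build two flags which are in perspective from a point $o$, and whose planes meet at infinity.
\begin{lemma}\label{persp} There are flags $(x,z,y)$ and $(x^*,z^*,y^*)$, points $o,\delta$, lines $u,\ell$ and planes $\pi,\Omega$ such that the following statements hold for $C=\bdd(o\Omega yy^*)$, and remain true when $xzy$ and $x^*z^*y^*$ are exchanged.\begin{enumerate}
\item The triples $(\delta,z,y)$, $(\delta,z,\pi)$, $(x,z,\pi)$, $(x,u,\pi)$, $(\delta,\ell,y)$, $(o,u,\pi)$ and $(\delta,\ell,\Omega)$ are flags.
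\item $z\preceq x\delta$, \ $z\preceq\pi y$, \ $u\preceq ox$, \ $u\preceq xx^*$ \ and \ $\ell\preceq y\Omega$.
\item $x\preceq zu$, \ $y\preceq z\ell$, \ $\delta\preceq z\Omega$, \ $\pi\preceq zo$, \ $x\preceq uy$ \ and \ $y\preceq x\ell$.
\item $r(C)=10$ and $xz\ind_yC$.
\item $x^*\preceq Cx$ and $z^*\preceq Cz$.\end{enumerate}\end{lemma}
\bew By Fact \ref{amalg} there are points $\delta,x$ and planes $\pi,y$, all four independent over a line $z$, such that each of the points forms a flag with $z$ and each of the planes. Choose $u,\ell,o,\Omega$ in this order so that the last four triples in (1) are flags. Take each of them independent of all earlier elements over the other two entries of its flag. Each choice adds one to the rank, so the total rank is now $12$.

Lemma \ref{ranks}(4) gives (2), except for $u\preceq xx^*$. Lemma \ref{inc}(3) gives $x\preceq zu$ and $y\preceq z\ell$, as well as
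$$z\ind_\delta\ell,\qquad z\ind_\pi u,\qquad z\ind_xu.$$
We also have $\Omega\ind_{\delta\ell}z$, $o\ind_{u\pi}z$ and $y\ind_zx\pi u$. By transitivity $z\ind_\delta\Omega$, $z\ind_\pi o$ and $u\ind_xy$. So Lemma \ref{inc}(2) and its dual give $\delta\preceq z\Omega$, $\pi\preceq zo$ and $x\preceq uy$.

Put $N=\delta\pi u\ell o\Omega$. Then $r(N)\le5+2+2+1+1=11$, while $r(Nz)=12$ and $r(z/\delta\pi)=1$. Hence $r(xzy/N)=r(z/N)=1$, and $r(x/N)=1$ since $z\preceq x\delta$. Let $x^*z^*y^*$ be an independent conjugate of $xzy$ over $N$. The total rank is now $13$. As $x$ and $x^*$ are independent over $u$, we get $u\preceq xx^*$. All other relations obtained so far carry over to $x^*z^*y^*$ by conjugation.

We have $x^*\preceq uy^*\preceq Cx$ and $z^*\preceq\pi y^*\preceq Cz$, which is (5). Thus the whole configuration is bounded over $Cxz$. The planes $y,y^*,\Omega$ all contain $\ell$, so $r(C)\le3+7$. Moreover $r(xz/C)\le r(xz/y)=3$. Since the total rank is $13$, both are equalities, which is (4). Finally $\ell\preceq C$ gives $x\ind_y\ell$, so $y\preceq x\ell$ by the dual of Lemma \ref{inc}(2). This paragraph also applies with the two flags exchanged.\qed

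We keep this configuration, and put $\xi=(x,x^*)$. The set $B$ in the next lemma should be thought of as the dilatation with centre $o$ which takes $y$ to $y^*$.
\begin{lemma}\label{dil} There is a boundedly closed set $B$ with $\Omega\subseteq B\subseteq C$ and $r(B)=7$ such that\begin{enumerate}
\item $\bdd(Bx)=\bdd(Bx^*)$.
\item There are parallel realizations $\xi_1,\xi_2$ of $\tp(\xi/B)$ which are independent over $B$, with $B\preceq\Omega\xi_1\xi_2$.
\item $xzy\ind B$ and $x^*z^*y^*\ind B$.\end{enumerate}\end{lemma}
\bew Let $\xi'u'$ be an independent conjugate of $\xi u$ over $Cz$, where $\xi'=(x',x'^*)$. Note that $z^*\delta\pi\preceq Cz$, and that $x$ and $x^*$ are interbounded over $C$ and have rank one over $Cz$. So $\delta$ is a direction both for $x,x'$ and for $x^*,x'^*$, and the two pairs are parallel. Since $z\preceq xx'$, we have $r(\xi\xi'/C)=r(z/C)+2=4$. As $r(\xi/C)=2$, this means that $\xi\ind_C\xi'$.

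We record two properties of $\xi$ and $\xi'$. First, from $\delta\preceq xx'\Omega$, $z^*\preceq x^*\delta$, $u'\preceq ox'$ and $x'^*\preceq z^*u'$ we obtain
\begin{equation}\label{eq:image}x'^*\preceq o\Omega\xi x'.\end{equation}
The same holds with starred and unstarred points exchanged. Second, $x'\preceq zu'$ gives $r(u'/Czu)=1$, whence $u\ind_{o\pi}u'$. By Lemma \ref{inc}(3),
\begin{equation}\label{eq:centre}o\preceq uu'\preceq\xi\xi'.\end{equation}

By Fact \ref{amalg} there are $C$-independent pairs $\xi_i=(x_i,x_i^*)$ for $i<3$ such that $\xi_i\xi_j\models\tp(\xi\xi'/C)$ whenever $i<j$. Then $r(C\xi_0\xi_1\xi_2)=16$. For $j=1,2$ let $z_j\preceq x_0x_j$ be the line corresponding to $z$. Then $(x_0,z_j,y)$ is a flag and $r(z_2/Cx_0z_1)=r(z_2/Cx_0)=1$. So Lemma \ref{inc}(3) yields $y\preceq x_0x_1x_2$. In the same way $y^*\preceq x_0^*x_1^*x_2^*$.

Put $D_i=\bdd(o\Omega\xi_i)$. As $o,x_i,x_i^*$ are on a line, $r(D_i)\le10$. By (\ref{eq:image}) and the previous paragraph, $C\xi_0\xi_1\xi_2\preceq D_0x_1x_2$. Hence $r(D_0)=10$ and $r(x_1x_2/D_0)=6$. Using (\ref{eq:image}) again,
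$$r(\xi_2/D_0)=r(\xi_2/D_1)=r(\xi_2/D_0D_1)=3.$$
Let $B=D_0\cap D_1$. Then $r(\xi_2/B)=3$ by Fact \ref{meet}, and $B\subseteq C$ because $\xi_0\ind_C\xi_1$. In particular $\xi$ and all the $\xi_i$ have the same type over $B$.

Both $x_2$ and $x_2^*$ have rank $3$ over $D_0$, hence over $B$; this proves (1). It follows that $D_0=\bdd(Bx_0)$ and $x_0\ind B$, so $r(B)=7$. The pairs $\xi_1$ and $\xi_2$ are parallel and independent over $B$, and $B\subseteq D_1\preceq\Omega\xi_1\xi_2$ by (\ref{eq:centre}). This proves (2).

For (3), note that $y^*\preceq x^*\ell\preceq Bxy$. Since $x\ind_yC$, we get $y^*\preceq By$. So $C=\bdd(By)$ and $r(y/B)=3$. Together with $xz\ind_yC$ this gives $xzy\ind B$. The other flag is treated alike.\qed

\begin{proposition}\label{frames} There are points $p_i,p_i^*$ for $1\le i\le4$ with the following properties. Put $g=p_1p_2$, $h=p_3p_4$ and $F=xzygh$, and define $g^*,h^*,F^*$ correspondingly.\begin{enumerate}
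\item $r(F/\Omega)=r(F^*/\Omega)=18$.
\item Any two of the five pairs $(x,x^*)$ and $(p_i,p_i^*)$ are parallel.
\item If $t$ is $z$ or $y$, then both $x$ and $x^*$ have rank $r(x/t)$ over $\Omega tt^*gg^*hh^*$.
\item $r(g/\Omega F^*)\ge4$ and $r(h/\Omega F^*)\ge4$.\end{enumerate}\end{proposition}
\bew By Fact \ref{amalg} there are four realizations $(p_i,p_i^*)$ of $\tp(\xi/B)$ which together with $\xi$ are independent over $B$, such that any two of these five pairs, in a suitable order, realize $\tp(\xi_1\xi_2/B)$. This gives (2). We may take the four new pairs independent of $Cxz$ over $B\xi$. Then $gh$ and $g^*h^*$ are interbounded over $B$, and both have rank $12$ over $Cxz$.

Now Lemma \ref{dil}(3) gives $r(F/B)=r(F^*/B)=18$. As $r(F)$ and $r(F^*)$ are at most $18$, we obtain (1), and also $F^*\ind B$. The set in (3) contains $tt^*$ and is bounded over $Ctgh$, so (3) follows from Lemma \ref{persp}(4) and (5). Finally $B\preceq\Omega gg^*$, whence
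$$r(g/\Omega F^*)\ge r(B/\Omega F^*)=r(B/\Omega)=4,$$
and likewise for $h$.\qed

\section{Coordinates}
We now add $\Omega$ to the language. By Proposition \ref{frames}(1), this does not change ranks within $F$ or within $F^*$.
\begin{definition}\upshape For a subtuple $S$ of $F$, let $S^*$ be the corresponding subtuple of $F^*$, and put $[S]=\bdd(S)\cap\bdd(S^*)$.\end{definition}
We regard $g$ and $h$ as two frames, and $[xg]$ as the coordinates of $x$ in the frame $g$. Note that $\delta\subseteq[z]$ and $\ell\subseteq[y]$. By Proposition \ref{frames}(2), if $p$ and $q$ are two of the points of $F$, then $[pq]$ contains a direction for them.

\begin{lemma}\label{inv} Let $f$ be $g$ or $h$, and let $S$ be a subtuple of $F$ containing $f$.\begin{enumerate}
\item $S\preceq[S]f$.
\item $r([S])=r(S)-4$.
\item If $[f]\subseteq e\subseteq[S]$ and $S\preceq ef$, then $\bdd(e)=[S]$.\end{enumerate}\end{lemma}
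\bew For (1) it is enough to show that $t\preceq[tf]f$ for every entry $t$ of $F$ outside $f$. If $t$ is a point, this is Lemma \ref{triang}. In particular $c=[xf]$ is interbounded with $x$ over $f$.

Let $t$ be $z$ or $y$. By Proposition \ref{frames}(3) we have $x\ind_{tf}t^*f^*$ and $x^*\ind_{t^*f^*}tf$. Since $c$ is bounded over $xf$ and over $x^*f^*$, it has the same rank over $tf$, over $t^*f^*$, and over their union. So Fact \ref{meet} gives
$$r(c/[tf])=r(c/tf)=r(x/t).$$
Hence $r(x/[tf]f)\le r(x/t)=r(x/tf)$, that is, $x\ind_{[tf]f}t$. But $t\preceq x[t]$, because $z\preceq x\delta$ and $y\preceq x\ell$. Therefore $t\preceq[tf]f$.

Now let $e$ be as in (3). Since $[f]$ contains a direction for the two points of $f$, Proposition \ref{frames}(4) gives
$$4\ge r(f/e)=r(S/e)\ge r(S/[S])\ge r(f/F^*)\ge4.$$
So $r(e)=r([S])=r(S)-4$. This proves (3), and by (1) we may take $e=[S]$ to get (2).\qed

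We shall use the abbreviations
$$\hat x=[xg],\quad\hat z=[zg],\quad\hat y=[yg],\quad\check z=[zh],\quad\check y=[yh],\quad k=[gh],\quad K=[zgh].$$
Thus $K$ contains $\hat z$, $\check z$, $k$, $[g]$ and $[h]$.
\begin{corollary}\label{coord}\begin{enumerate}
\item Over $g$, the tuples $x,z,y$ are interbounded with $\hat x,\hat z,\hat y$, respectively.
\item $r(\hat z/[g])=4$, $r(\hat x/\hat z)=r(\hat y/\hat z)=1$ and $r(\hat y/[g])=r(\check y/[h])=3$.
\item $\hat y\preceq y\hat z$, \ $\check y\preceq y\check z$ \ and \ $y\preceq\hat yz$.
\item $\hat y\preceq\check yk$ and $h\preceq kg$.
\item $r(zK)\le14$.\end{enumerate}\end{corollary}
\bew Part (1) and $h\preceq kg$ follow from Lemma \ref{inv}(1). By Lemma \ref{inv}(2), the sets $[g]$, $\hat y$, $\hat z$, $[xzg]$ and $[zyg]$ have ranks $2$, $5$, $6$, $7$ and $7$, and similarly for $h$. Together with (1) this gives (2).

As $y\preceq z\ell$, Lemma \ref{inv}(3) yields $[zyg]=\bdd(\ell\hat z)$ and $[zyh]=\bdd(\ell\check z)$. Since $\ell\preceq y$ and $\ell\subseteq\hat y$, we obtain (3). Applied to the frame $h$, the same lemma yields $[ygh]=\bdd(\check yk)$, whence $\hat y\preceq\check yk$. Finally $r(K)=12$ and $r(z/K)\le r(z/\delta)\le2$.\qed

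\section{Stability}
\begin{theorem}\label{main} Let $T$ be simple and $A$ a set. There is no $A$-indiscernible sequence $(a_ib_i:i<\omega)$ with $SU(a_i/A)\le3$ and $SU(b_i/A)\le3$ such that $a_i$ forks with $b_j$ over $A$ exactly when $i<j$.\end{theorem}
\bew Suppose there is one. After naming $A$ we are in the situation of the previous sections. We keep $\Omega$ in the language, and use the notation of Section 4.

{\em Step 1: Moving the frames.} Let $x'\hat x'$ be an independent conjugate of $x\hat x$ over $zgh$. Then $r(zghxx')=18$, and by Lemma \ref{ranks}(4) the points $x,x',p_1,p_2$ are independent. For $i=1,2$ there is a direction for $p_i,x$ in $\hat x$, and one for $p_i,x'$ in $\hat x'$. So $g\preceq x\hat xx'\hat x'$ by Lemma \ref{triang}. Put
$$Z=\bdd(zK\hat x\hat x').$$
Then $gh\preceq Zxx'$, and $r(Z)\le14+1+1$ by Corollary \ref{coord}. It follows that $r(xx'/Z)=2$.

Let $\tilde g\tilde h\tilde x\tilde x'$ be an independent conjugate of $ghxx'$ over $Z$. As $Z\preceq zghxx'$, we have $r(\tilde x\tilde x'/zghxx')=2$. So the five tuples $gh$, $x$, $x'$, $\tilde x$, $\tilde x'$ are independent over $z$, and the last four have the same type over $\bdd(z)$. Moreover $\tilde g\tilde h$ is bounded over $z$ and these five tuples.

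Since the conjugation fixes $Z$, the tuples $\tilde x,\tilde x',z$ are interbounded over $\tilde g$ with $\hat x,\hat x',\hat z$, respectively. For the same reason
$$[g]\preceq\tilde g,\qquad[h]\preceq\tilde h,\qquad\check z\preceq z\tilde h,\qquad k\preceq\tilde g\tilde h.$$

{\em Step 2: Moving the plane.} The types of $x$ and $y$ over $\bdd(z)$, which now includes $\Omega$, are non-forking extensions of $P$ and $Q$. By Lemma \ref{ranks}(1) and Fact \ref{amalg}(2), they have a $z$-independent pair of realizations which is independent over the present base. They also have the dependent pair $(x,y)$.

Apply Fact \ref{amalg}(1) over $\bdd(z)$ to an enumeration of $\bdd(yz)$. It allows us to replace $y$ by a realization of $\tp(y/\bdd(zgh))$ such that
\begin{equation}\label{eq:choice}\begin{gathered}
y\ind_zghxx'\tilde x\tilde x',\qquad r(x/y)=2,\qquad r(x'/y)=3,\\
\tp(\tilde x/\bdd(yz))=\tp(\tilde x'/\bdd(yz)).
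\end{gathered}\end{equation}
We move $\hat y$ and $\check y$ along with $y$, fixing $\bdd(zgh)$. Then Corollary \ref{coord} remains true, as none of its assertions about $y$ involves $x$. Note that $gh\ind xx'zy$ and $\tilde g\tilde h\ind\tilde x\tilde x'zy$.

{\em Step 3: Coordinates are independent of the frame.} By Corollary \ref{coord}(2) we have $r(\hat x\hat z\hat y/[g])\le6$. Over $g$ the triple $\hat x\hat z\hat y$ bounds $xzy$, and over $\tilde g$ it bounds $\tilde xzy$, since $y\preceq\hat yz$. As $r(xzy/g)=r(\tilde xzy/\tilde g)=6$, the triple is independent of $g$ over $[g]$, and also of $\tilde g$ over $[g]$. The same holds for $\hat x'\hat z\hat y$. Since $[g]\subseteq\hat y$, we obtain $r(\hat y/\tilde g)=3$ and
\begin{equation}\label{eq:same}\begin{aligned}
r(\hat x/\hat y\tilde g)&=r(\hat x/\hat y)=r(\hat x/\hat yg)=r(x/y)=2,\\
r(\hat x'/\hat y\tilde g)&=r(\hat x'/\hat y)=r(\hat x'/\hat yg)=r(x'/y)=3.
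\end{aligned}\end{equation}

{\em Step 4: The image of the plane.} We shall find a subset of $\bdd(yz)$ which has coordinates $\hat y$ in the frame $\tilde g$. By Corollary \ref{coord}(3) and (4) and Step 1,
$$\hat y\preceq yz\tilde g,\qquad\check y\preceq yz\tilde h,\qquad\hat y\preceq\check y\tilde h\tilde g.$$
Since $\tilde g\ind yz\tilde h$ and $r(\tilde g)=6$, the tuple $\hat y\tilde g$ has rank $6$ over $yz$, over $\check y\tilde h$, and over their union. By Fact \ref{meet} it has rank $6$ over
$$e=\bdd(yz)\cap\bdd(\check y\tilde h).$$
As $r(\tilde g/e)=6$, this means that $\hat y\preceq e\tilde g$. On the other hand $e\ind\tilde h$, so
$$r(e)=r(e/\tilde h)\le r(\check y/[h])=3=r(\hat y/\tilde g).$$
Hence $e$ and $\hat y$ are interbounded over $\tilde g$.

Finally $\tilde g\ind e\tilde x\tilde x'$, so (\ref{eq:same}) gives
$$r(\tilde x/e)=r(\hat x/\hat y\tilde g)=2\qquad\text{and}\qquad r(\tilde x'/e)=r(\hat x'/\hat y\tilde g)=3.$$
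But $e\subseteq\bdd(yz)$, so $\tilde x$ and $\tilde x'$ have the same type over $e$ by (\ref{eq:choice}). This is a contradiction.\qed

In an $\omega$-categorical theory one can pass from the relation to a formula, as in \cite{per} and \cite{pw}.
\begin{corollary} Let $T$ be $\omega$-categorical and simple, and suppose that $A$ is finite or that $T$ is supersimple. Let $a$ and $b$ be finite tuples of $SU$-rank at most three over $A$. If $a$ forks with $b$ over $A$, then there is a stable formula $\varphi(x,y)$ with parameters in $A$ such that $\varphi(a,b)$ holds and $\varphi(x,b)$ forks over $A$.\end{corollary}
\bew Choose a finite $A_0\subseteq A$ with $ab\ind_{A_0}A$. The pairs in $\tp(a/A_0)\times\tp(b/A_0)$ which are dependent over $A_0$ form an $A_0$-invariant set containing $(a,b)$. It is therefore defined by a formula $\varphi(x,y)$ over $A_0$. If $\varphi$ had the order property, an $A_0$-indiscernible witness would contradict Theorem \ref{main}. Every realization of $\varphi(x,b)$ forks with $b$ over $A_0$, and hence over $A$, because $b\ind_{A_0}A$. So $\varphi(x,b)$ forks over $A$.\qed

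\begin{remark}\upshape Without $\omega$-categoricity we obtain stability of the dependence relation, which is the question considered in \cite{mut}; we do not claim a stable formula. The bound three is used only in Lemma \ref{ranks}, where it forces the ranks of projective three-space. We do not know whether it can be raised to four.\end{remark}

\end{document}
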